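\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\coNP}{\textup{coNP}}
\newcommand{\Sig}{\ensuremath{\Sigma_2^p}}
\newcommand{\CC}{\ensuremath{\mathcal{C}}}
\newcommand{\ch}{\mathtt{c}}
\newcommand{\snd}{\mathrm{snd}}
\newcommand{\rcv}{\mathrm{rcv}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\gq}{\overline{q}}
\newcommand{\w}{\vec{w}}
\newcommand{\f}{\vec{f}}
\newcommand{\z}{\vec{z}}

\begin{document}

\title{Verification of Locally Flat FIFO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reachability, non-termination, unboundedness and several related problems are \NP-complete for a single flat FIFO machine. A peer-to-peer system of flat machines is in general not flat, and its reachability problem was only known to be decidable through a reduction to vector addition systems. We prove that all these problems are \Sig-complete for such systems. They are \NP-complete when the number of machines is fixed, and more generally when the cycles of the communication topology have bounded length. Each channel may be perfect or lossy. The upper bounds follow from a semilinear representation of the Parikh vectors of runs in which all numbers have polynomially many bits. If a channel may have several senders, reachability becomes Ackermann-hard.
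\end{abstract}

\maketitle

\section{Introduction}

\subsection*{FIFO systems}
Finite-state processes exchanging messages through unbounded FIFO channels are a standard model of communication protocols. Two processes, or one process sending messages to itself, can simulate a Turing machine~\cite{BZ83}. Decidability results therefore either weaken the channels, for instance by letting them lose messages~\cite{AJ96}, or restrict the processes.

\subsection*{Flat FIFO machines}
A machine is flat if none of its states lies on two different loops. Flat FIFO machines were first analysed by loop acceleration~\cite{BGWW97,BH99}. Esparza, Ganty and Majumdar~\cite{EGM12} showed that control-state reachability along a bounded expression is \NP-complete. The main theorem of Finkel and Praveen~\cite{FP20} states that, for one flat FIFO machine, reachability, repeated reachability, repeated control-state reachability, non-termination and three forms of unboundedness are \NP-complete, and that cyclicity is decidable in linear time. They also proved that reachability is \NP-complete for one flat lossy machine. Schnoebelen~\cite{Sch21} obtained this independently, together with repeated reachability, non-termination and unboundedness.

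\subsection*{Systems of flat FIFO machines}
All these results require the \emph{global} control graph to be flat. This fails as soon as two processes contain a loop: the product of a producer iterating $\ch!a$ and a consumer iterating $\ch?a$ has two loops on one state. It also fails for the three-process example that motivates~\cite{FP20}. For a distributed system, the natural hypothesis is that each process is flat and that each channel has one sender and one receiver. We call such systems \emph{locally flat}.

Finkel and Praveen discuss these systems in their conclusion. They observe that reachability is decidable, because the results of Bollig, Finkel and Suresh on input-bounded machines~\cite{BFS22} reduce it to reachability in vector addition systems. The latter problem is now known to be Ackermann-complete~\cite{LS19,CO21,Ler21}, and we know of no better published bound for locally flat systems. Schnoebelen leaves them aside, noting that the product is not flat and that concurrency typically makes verification PSPACE-hard~\cite[Remark~1.1]{Sch21}.

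A related line of work concerns dataflow graphs and weighted marked graphs, where each process repeats one fixed behaviour and channels only count tokens. There, deadlocks are analysed along the cycles of the network~\cite{ZL06} and can be certified by integer programs. See Hujsa et al.~\cite{HBDL20} and the recent study of liveness in ring Petri nets by Best et al.~\cite{BDJO26}, which includes a \coNP{} upper bound of this kind. A flat process can in addition branch and choose how often to iterate each of its loops, and the order of its messages matters.

\subsection*{Contributions}
We extend the \NP-completeness theorem of~\cite{FP20} from one machine to any fixed number of machines, and we determine the complexity when this number is part of the input (Theorem~\ref{thm:main}). The relevant parameter is the \emph{circumference} of the system, that is, the length of a longest simple cycle in its communication topology. The table shows the situation for reachability.

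\begin{center}
\begin{tabular}{lll}
\toprule
Locally flat systems & Previously known & This paper\\
\midrule
one process & \NP-complete \cite{FP20,Sch21} & \\
fixed number of processes & Ackermannian upper bound & \NP-complete\\
bounded circumference & Ackermannian upper bound & \NP-complete\\
arbitrary & Ackermannian upper bound & \Sig-complete\\
\bottomrule
\end{tabular}
\end{center}

The last column holds for all the \NP-complete problems listed above, and for any mixture of perfect and lossy channels. With perfect channels, cyclicity is \coNP-complete, and it is in polynomial time for bounded circumference. We also show that the peer-to-peer hypothesis cannot be dropped (Section~\ref{sec:shared}).

Two ingredients of the proof are adapted from earlier work. We compare the two ends of a channel with two reading heads, as in~\cite{EGM12}, and we characterize executability by the absence of circular waits, as is usual for dataflow. Together they express reachability by an $\exists\forall$ Presburger formula. This is not enough, since that fragment is NEXP-complete~\cite{Haa14}. The main new step is to eliminate the universal quantifiers with a single modulus of polynomially many bits (Lemmas~\ref{lem:cyclic} and~\ref{lem:residue}). It follows that witnesses have at most exponential length.

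\section{Preliminaries}

The Parikh vector of a word gives the number of occurrences of each letter. The norm $\|\vec v\|$ of $\vec v\in\Nat^d$ is the sum of its entries. A \emph{linear set} is a set $\vec b+\Nat\vec p_1+\dots+\Nat\vec p_r$, with base $\vec b\in\Nat^d$ and periods $\vec p_1,\dots,\vec p_r\in\Nat^d$. A \emph{subword} is a subsequence, not necessarily contiguous.

\subsection*{FIFO systems}

\begin{defi}[FIFO systems]
Let $F$ be a finite set of channels, each declared \emph{perfect} or \emph{lossy}, and let $M$ be a finite alphabet. A FIFO machine is a tuple $(Q,F,M,\Delta)$, where $Q$ is a finite set of states and $\Delta$ is a finite set of transitions of the forms $q\xrightarrow{\ch!a}q'$, $q\xrightarrow{\ch?a}q'$ and $q\to q'$. A FIFO system $S$ is a tuple of machines $S_i=(Q_i,F,M,\Delta_i)$, $1\le i\le k$, called processes. It is \emph{peer-to-peer} if for each channel $\ch$ only one process $\snd(\ch)$ may send to $\ch$, and only one process $\rcv(\ch)$ may retrieve from $\ch$.
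\end{defi}

We allow $\snd(\ch)=\rcv(\ch)$, and we allow several channels between the same processes. Thus a FIFO machine is a peer-to-peer system with $k=1$. The \emph{topology} of a peer-to-peer system is the directed graph on the processes with an edge from $\snd(\ch)$ to $\rcv(\ch)$ for each $\ch$. The \emph{circumference} is the largest length of a simple cycle in this graph, or $0$ if there is none. It is at most $k$.

Let $\Delta$ be the disjoint union of the $\Delta_i$. A configuration $(\gq,\w)$ consists of a global state $\gq\in Q_1\times\dots\times Q_k$ and channel contents $\w\in(M^*)^F$. In one step, either a lossy channel loses one of its letters, or one process takes a transition. The action $\ch!a$ appends $a$ to $\ch$. The action $\ch?a$ requires $a$ to be the first letter of $\ch$ and removes it. A run is a sequence of steps, and its \emph{label} is its sequence of transitions. Losses shorten the channels, so an infinite run has an infinite label. In problem instances, machines and channel contents are written explicitly and numbers are written in binary.

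\begin{problem}[Reachability, control-state reachability]
\emph{Given:} A system, an initial configuration $(\gq_0,\w_0)$, and a configuration $(\gq,\w)$ (resp.\ a global state $\gq$). \emph{Question:} Does some run lead from $(\gq_0,\w_0)$ to $(\gq,\w)$ (resp.\ to a configuration with global state $\gq$)?
\end{problem}

\subsection*{Flat machines}
An elementary loop is a non-empty closed sequence of transitions whose source states are distinct. A machine is \emph{flat} if at most one elementary loop starts in each state. A system is \emph{locally flat} if it is peer-to-peer and all its processes are flat.

A \emph{path schema} in a directed multigraph is an expression $p_0\ell_1^*p_1\cdots\ell_r^*p_r$, where $p_0\ell_1p_1\cdots\ell_rp_r$ is a path and each $\ell_h$ is a non-empty closed path, called a loop of the schema. The \emph{length} of the schema is $|p_0\ell_1p_1\cdots\ell_rp_r|$. Its \emph{instances} are the paths $p_0\ell_1^{z_1}p_1\cdots\ell_r^{z_r}p_r$ with exponents $z_h\in\Nat$. The following facts are standard.

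\begin{lem}\label{lem:flat}
Let $q$ be a state of a flat machine with at most $n$ transitions. A path from $q$ is determined by its Parikh vector, and it is an instance of a path schema of length at most $2n$ with at most $n$ loops. Given a vector in binary, one can decide in polynomial time whether it is the Parikh vector of a path from $q$, and if so compute such a schema and its exponents.
\end{lem}

\begin{proof}
At most one transition from a given state stays in the strongly connected component of that state, since two would extend to different elementary loops. Hence a path from $q$ begins with $\ell^e\ell'$, where $\ell$ is the elementary loop on $q$ and $\ell'$ is a proper prefix of $\ell$. This part is empty if there is no such loop. The path then stops, or leaves the component for good by some transition $t$.

The Parikh vector determines these data: $e$ is its least entry on $\ell$, the prefix $\ell'$ consists of the transitions of $\ell$ with entry $e+1$, and $t$ is the only transition leaving the component with a non-zero entry. We continue from the target of $t$. Each transition occurs at most twice in the resulting schema. For an arbitrary vector, we run this procedure and check that it produces a path with the given Parikh vector.
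\end{proof}

\subsection*{Executable sequences}
Fix a peer-to-peer system and an initial configuration $(\gq_0,\w_0)$. For a sequence $\sigma$ of transitions, $\sigma|_i$ is its projection on $\Delta_i$. As in~\cite{FP20}, $x^\sigma_\ch$ is the word that $\sigma$ retrieves from $\ch$ and $y^\sigma_\ch$ is the word that it sends to $\ch$. We write $u\preceq_\ch v$ for ``$u$ is a prefix of $v$'' if $\ch$ is perfect, and for ``$u$ is a subword of $v$'' if $\ch$ is lossy. This relation is preserved when $u$ is replaced by a prefix of $u$, and when $v$ is extended to the right.

We call $\sigma$ \emph{executable} if each $\sigma|_i$ is a path from $\gq_0(i)$ and
\begin{equation}\label{eq:exec}
x^\rho_\ch\preceq_\ch \w_0(\ch)\,y^\rho_\ch
\quad\text{for every channel $\ch$ and every finite prefix $\rho$ of $\sigma$.}
\end{equation}
Reordering $\sigma$ by moving sends earlier or retrievals later, without changing its projections, preserves executability.

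\begin{lem}\label{lem:exec}
A finite or infinite sequence labels a run from $(\gq_0,\w_0)$ iff it is executable. A finite executable $\sigma$ labels a run ending with contents $\w$ iff $x^\sigma_\ch\,\w(\ch)\preceq_\ch\w_0(\ch)\,y^\sigma_\ch$ for all $\ch$, with equality for all perfect $\ch$.
\end{lem}

\begin{proof}
The conditions are clearly necessary, and they are clearly sufficient for perfect channels. On a lossy channel $\ch$, lose letters only just before an action $\ch?a$, namely those preceding the first $a$. By induction on $\rho$, after $\rho$ the channel holds what remains of $\w_0(\ch)y^\rho_\ch$ once the shortest prefix having $x^\rho_\ch$ as a subword is removed, and by~\eqref{eq:exec} no retrieval is blocked. If $x^\sigma_\ch\w(\ch)$ is a subword of $\w_0(\ch)y^\sigma_\ch$, then $\w(\ch)$ is a subword of the last remainder, and further losses produce it.
\end{proof}

The next lemma is a form of Keller's confluence property~\cite{Kel75}.

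\begin{lem}\label{lem:extend}
Let $\sigma,\sigma'$ be finite executable sequences such that $\sigma|_i$ is a prefix of $\sigma'|_i$ for all $i$. Then some executable extension of $\sigma$ has the same projections as $\sigma'$.
\end{lem}

\begin{proof}
Obtain $\tau$ from $\sigma'$ by deleting, for each $i$, the transitions that form the prefix $\sigma|_i$ of $\sigma'|_i$. Let $\rho$ be a prefix of $\sigma\tau$ extending $\sigma$. There is a prefix $\rho'$ of $\sigma'$ such that each $\rho|_i$ is the longer of $\sigma|_i$ and $\rho'|_i$. So $x^\rho_\ch$ equals $x^\sigma_\ch$ or $x^{\rho'}_\ch$, while $y^\rho_\ch$ extends both $y^\sigma_\ch$ and $y^{\rho'}_\ch$. Hence $\rho$ satisfies~\eqref{eq:exec}.
\end{proof}

\subsection*{Linear inequalities}
We use a classical bound, see~\cite[Section~17.1]{Schr86}. We recall its proof because we need it to be independent of the number of inequalities.

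\begin{lem}\label{lem:ilp}
Let $A\z\le\vec b$ be a finite system in $d$ unknowns whose coefficients and constants are integers of absolute value at most $H\ge1$. Its set of solutions in $\Nat^d$ is a finite union of linear sets whose bases and periods have entries at most $(d+1)!\,H^d$.
\end{lem}

\begin{proof}
Put $D=d!\,H^d$. By Cramer's rule, the vertices of the pointed polyhedron $\{\z\ge\vec 0: A\z\le\vec b\}$ have entries at most $D$, and its recession cone is generated by integer vectors with entries at most $D$. By Carath\'eodory's theorem, an integer point of the polyhedron is a convex combination of vertices plus a sum $\sum\lambda_h\vec p_h$ over at most $d$ of these generators, with $\lambda_h\ge0$. Subtracting $\sum\lfloor\lambda_h\rfloor\vec p_h$ leaves an integer point of the polyhedron with entries at most $(d+1)D$. Take these points as bases and the generators as periods.
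\end{proof}

\section{Construction of a Small Semilinear Representation}\label{sec:semilinear}

In this section we describe the Parikh vectors of the executable sequences of a locally flat system $S$. Let $n$ bound the size of $S$, and put
\[ B=5(2n+1)^3 . \]
We assume that all channels are initially empty; this assumption is removed in Theorem~\ref{thm:semilinear}. A \emph{tuple of paths} $\pi=(\pi_1,\dots,\pi_k)$ consists of a finite path $\pi_i$ from $\gq_0(i)$ in each process. It is \emph{realizable} if it is the tuple of projections of an executable sequence.

\subsection*{The matching graph}
For each channel $\ch$ we define a multigraph $G_\ch$ with vertex set $Q_{\rcv(\ch)}\times Q_{\snd(\ch)}\times\{0,1\}$. Its paths describe two heads, the left one reading a path of the receiver and the right one reading a path of the sender. There are three kinds of edges.
\begin{itemize}
\item A \emph{left edge} moves the first component along a transition that does not retrieve from $\ch$.
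\item A \emph{joint edge} moves the first component along a transition $\ch?a$ and the second along a transition $\ch!a$, with the same letter $a$. It exists only when the bit is $0$.
\item A \emph{right edge} moves the second component along any transition. If $\ch$ is perfect and this transition sends to $\ch$, the bit is set to $1$.
\end{itemize}
The bit is unchanged in all other cases. A path in $G_\ch$ has a left projection, which is a path of the receiver, and a right projection, which is a path of the sender.

A \emph{matching} of $\pi$ is a family $(\mu_\ch)_{\ch\in F}$, where $\mu_\ch$ is a path in $G_\ch$ from the vertex $(\gq_0(\rcv(\ch)),\gq_0(\snd(\ch)),0)$ with projections $\pi_{\rcv(\ch)}$ and $\pi_{\snd(\ch)}$. If a joint edge of $\mu_\ch$ reads the $i$-th transition of $\pi_{\rcv(\ch)}$ and the $j$-th transition of $\pi_{\snd(\ch)}$, we call $(i,j)$ a \emph{link} of $\ch$. The links map the retrievals from $\ch$ injectively to sends to $\ch$, preserving order and letters. If $\ch$ is perfect, the bit ensures that the $h$-th retrieval is linked to the $h$-th send.

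The \emph{greedy path} for $\ch$ reads $\pi_{\rcv(\ch)}$ and $\pi_{\snd(\ch)}$ as follows. It takes a left edge if possible, otherwise a joint edge if possible, otherwise a right edge if possible, and otherwise it stops. It is \emph{complete} if it reads both paths entirely. Let $x$ and $y$ be the words retrieved from and sent to $\ch$ by $\pi$. If $x\preceq_\ch y$, the greedy path computes the leftmost embedding of $x$ into $y$. It is then complete, and it links the last letter of each non-empty prefix $x'$ of $x$ to the last letter of the shortest prefix $y'$ of $y$ with $x'\preceq_\ch y'$.

\subsection*{Circular waits}
A matching shows that the two ends of each channel agree. It remains to know whether the paths can be interleaved so that each message is sent before it is retrieved.

\begin{defi}[Circular wait]
A \emph{channel cycle} is a sequence $\ch_1,\dots,\ch_g$ of channels, $g\ge1$, with pairwise distinct receivers and with $\rcv(\ch_{h+1})=\snd(\ch_h)$ for all $h$. Indices are taken modulo $g$. A \emph{circular wait} in a matching consists of a channel cycle and a link $(i_h,j_h)$ of each $\ch_h$, such that $i_{h+1}\le j_h$ for all $h$.
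\end{defi}

The length $g$ of a channel cycle is at most the circumference of $S$.

\begin{lem}\label{lem:wait}
For a tuple of paths $\pi$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is realizable.
\item The greedy paths are complete and form a matching without circular wait.
\item $\pi$ has a matching without circular wait.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1), and let $\sigma$ be executable with projections $\pi$. The greedy paths are complete by~\eqref{eq:exec}. Apply~\eqref{eq:exec} to the prefix of $\sigma$ ending with a given retrieval. Since greedy links are leftmost, the send linked to this retrieval occurs strictly before it in $\sigma$. In a circular wait, the retrieval of link $h+1$ would occur no later than the send of link $h$, hence strictly before the retrieval of link $h$. This cannot hold for all $h$ modulo $g$. So (2) holds, and (2) implies (3).

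Assume (3). We build $\sigma$ by repeatedly appending the next transition of some $\pi_i$, where a retrieval may be appended only after the send linked to it. By the properties of links, $\sigma$ satisfies~\eqref{eq:exec} at all times. Suppose that we get stuck before all paths are finished. For each unfinished process $p$, the next transition of $\pi_p$, at position $i(p)$, is a retrieval from some channel $\ch(p)$. Its link $(i(p),j(p))$ points to a send that has not been appended. Hence $p'=\snd(\ch(p))$ is unfinished and $i(p')\le j(p)$. The map $p\mapsto p'$ has a cycle, and this cycle gives a circular wait, a contradiction.
\end{proof}

The graph $G_\ch$ need not be flat, but its greedy paths have short descriptions.

\begin{lem}\label{lem:greedy}
Every greedy path is an instance of a path schema of $G_\ch$ of length at most $B$. If $\pi$ is given by schemas as in Lemma~\ref{lem:flat} and exponents in binary, such a schema and its exponents can be computed in polynomial time.
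\end{lem}

\begin{proof}
Describe the two paths being read by the schemas of Lemma~\ref{lem:flat}, and delete the loops with exponent $0$. The \emph{place} of a head is the occurrence in its schema of the next transition to be read, or the end of the schema. A \emph{situation} consists of the two places and the bit. There are at most $T=2(2n+1)^2$ situations. A situation determines the current vertex of $G_\ch$ and the next greedy edge. It also determines the next situation, except when a head completes an iteration of a loop and may either restart the loop or leave it.

Call a step \emph{special} if some head leaves a loop. There are at most $2n$ special steps, and removing them cuts the greedy path into at most $2n+1$ stretches. Along a stretch the heads always restart their loops, so the situation evolves by iterating one fixed function. Hence a stretch either has length at most $T$ or has the form $p\ell^ep'$, where $|p\ell|\le T$, the non-empty path $\ell$ leads from a situation back to itself, and $p'$ is a proper prefix of $\ell$. In particular, $\ell$ is closed in $G_\ch$. Putting the stretches and the special steps together gives a schema of length at most $(2n+1)(2T+1)\le B$.

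To compute it, we simulate each stretch step by step, keeping in binary the number of iterations that each head still has to complete. We do so until the stretch ends or a situation repeats. In the second case, each traversal of $\ell$ makes each head complete a fixed number of iterations of its current loop, and this number is positive for at least one head. Division then gives the number of further full traversals that contain no special step. We skip these, after which the stretch ends within $|\ell|$ steps.
\end{proof}

\subsection*{Skeletons}
A \emph{skeleton} consists of a path schema of length at most $2n$ from $\gq_0(i)$ in each process $i$, and a path schema of length at most $B$ from the initial vertex of each $G_\ch$. There are finitely many skeletons. Fix one, and let $\z\in\Nat^d$ list the exponents of all its loops, so that $d\le 2n^2+nB$. Each $\z$ defines a tuple of paths $\pi(\z)$ and paths $\mu_\ch(\z)$.

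We call $\z$ \emph{consistent} if, for each $\ch$, the two projections of $\mu_\ch(\z)$ have the same Parikh vectors as $\pi_{\rcv(\ch)}(\z)$ and $\pi_{\snd(\ch)}(\z)$ respectively. This is a system of linear equations in $\z$ with coefficients of absolute value at most $B$. By Lemma~\ref{lem:flat}, it holds iff $(\mu_\ch(\z))_\ch$ is a matching of $\pi(\z)$. We call $\z$ \emph{good} if it is consistent and this matching has no circular wait.

A \emph{track} of $\ch$ is an occurrence $\theta$ of a joint edge in the schema chosen in $G_\ch$. There are at most $nB$ tracks in all. The links produced by $\theta$ form an arithmetic progression
\[ \bigl(i_\theta(\z)+\alpha_\theta u,\ j_\theta(\z)+\beta_\theta u\bigr),\qquad 0\le u\le m_\theta(\z). \]
If $\theta$ lies in a loop with exponent $z$, then $\alpha_\theta$ and $\beta_\theta$ are the lengths of the two projections of this loop, and $m_\theta(\z)=z-1$. Otherwise we put $\alpha_\theta=\beta_\theta=1$ and $m_\theta(\z)=0$. A joint edge contributes to both projections, so $1\le\alpha_\theta,\beta_\theta\le B$. The functions $i_\theta$ and $j_\theta$ count the transitions read by each head up to and including the first use of $\theta$. Thus $i_\theta$, $j_\theta$ and $m_\theta$ are affine, with integer coefficients and constants of absolute value at most $B$.

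A \emph{track cycle} $\theta_1,\dots,\theta_g$ consists of one track for each channel of a channel cycle. Write $\alpha_h,\beta_h,m_h$ for the data of $\theta_h$, and put $\delta_h=j_{\theta_h}-i_{\theta_{h+1}}$. A consistent $\z$ is good iff, for every track cycle, the system
\begin{equation}\label{eq:cyc}
0\le u_h\le m_h,\qquad \alpha_{h+1}u_{h+1}\le\beta_hu_h+\delta_h\qquad(h\text{ modulo }g),
\end{equation}
with $m_h$ and $\delta_h$ evaluated at $\z$, has no integer solution $(u_1,\dots,u_g)$.

\subsection*{Eliminating the universal quantifiers}
We show that only a few explicit vectors have to be tested in~\eqref{eq:cyc}. A \emph{candidate} is a vector obtained by the following choices. Choose an index $s$ and an integer $e$ with $0\le e<B^{g-1}$, and let $u_s$ be $e$ or $m_s-e$. Then, for $h=s,\dots,s+g-2$ in turn, let
\[ u_{h+1}\quad\text{be}\quad m_{h+1}\quad\text{or}\quad\Bigl\lfloor\frac{\beta_hu_h+\delta_h}{\alpha_{h+1}}\Bigr\rfloor . \]
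There are $g\,2^gB^{g-1}$ ways to make these choices, and the list of choices does not depend on the $m_h$ or the $\delta_h$.

\begin{lem}\label{lem:cyclic}
If the system~\eqref{eq:cyc} has an integer solution, then some candidate is a solution.
\end{lem}

\begin{proof}
Define $\vec v$ by $v_h=\beta_1\cdots\beta_{h-1}\,\alpha_{h+1}\cdots\alpha_g$ for $1\le h\le g$. Then $1\le v_h\le B^{g-1}$, and $\alpha_{h+1}v_{h+1}=\beta_hv_h$ for $h<g$. So adding $\vec v$ or $-\vec v$ to a solution preserves the inequalities $\alpha_{h+1}u_{h+1}\le\beta_hu_h+\delta_h$ with $h<g$. For at least one of the two signs, the slack of the remaining inequality $\alpha_1u_1\le\beta_gu_g+\delta_g$ does not decrease. Starting from a solution, add $\pm\vec v$ with this sign as long as all the bounds $0\le u_h\le m_h$ remain true. We end with a solution in which $u_s<v_s$ or $m_s-u_s<v_s$ for some $s$. Thus $u_s$ has the required form.

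Now, for $h=s,\dots,s+g-2$ in turn, raise $u_{h+1}$ to the minimum of $m_{h+1}$ and $\lfloor(\beta_hu_h+\delta_h)/\alpha_{h+1}\rfloor$. These are the only upper bounds that~\eqref{eq:cyc} puts on $u_{h+1}$, so the vector remains a solution. At the end it is a candidate.
\end{proof}

The second half of this proof is the usual propagation of bounds in monotone systems with two variables per inequality~\cite{HN94}. The first half ensures that one pass around the cycle suffices. Consequently, a candidate involves fewer than $k$ nested divisions, each by a number at most $B$. Although there may be exponentially many track cycles, the single modulus
\[ K=(B!)^k \]
therefore serves for all of them, and $\log K$ is polynomial in $n$.

\begin{lem}\label{lem:residue}
Let $\z_0\in\{0,\dots,K-1\}^d$. The set of $\z'\in\Nat^d$ such that $\z_0+K\z'$ is good is a finite union of solution sets of systems of linear inequalities, whose coefficients and constants are integers of absolute value at most $2^{n^{O(1)}}$.
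\end{lem}

\begin{proof}
Substitute $\z=\z_0+K\z'$. Fix a track cycle and the choices defining a candidate. Each $m_h$, each $\delta_h$ and the first coordinate $u_s$ become affine functions of $\z'$ with integer coefficients. Their linear coefficients are divisible by $K$. All their coefficients, including constants, have absolute value at most $H=2B(d+1)K+B^k$.

We claim that, for $0\le r<g$, the coordinate $u_{s+r}$ is an affine function of $\z'$ with integer coefficients of absolute value at most $(B+1)^rH$, whose linear coefficients are divisible by $(B!)^{k-r}$. This holds for $r=0$. Assume it for some $r<g-1$, and let $h=s+r$. If $u_{h+1}=m_{h+1}$, there is nothing to prove. Otherwise write
\[ \beta_hu_h+\delta_h=\vec a\cdot\z'+a_0 . \]
These coefficients have absolute value at most $B(B+1)^rH+H\le(B+1)^{r+1}H$, and the entries of $\vec a$ are divisible by $(B!)^{k-r}$. We have $r<k$, and $\alpha_{h+1}$ divides $B!$. So $\vec a/\alpha_{h+1}$ is an integer vector with entries divisible by $(B!)^{k-r-1}$, and
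\[ u_{h+1}=(\vec a/\alpha_{h+1})\cdot\z'+\lfloor a_0/\alpha_{h+1}\rfloor . \]
This proves the claim.

Hence the statement that a given candidate solves~\eqref{eq:cyc} is a conjunction of linear inequalities in $\z'$ with coefficients bounded by $2^{n^{O(1)}}$. So is consistency. By Lemma~\ref{lem:cyclic}, goodness is a finite Boolean combination of these statements. Over the integers, the negation of $\vec a\cdot\z'\le b$ is $-\vec a\cdot\z'\le-b-1$. Passing to disjunctive normal form gives the result.
\end{proof}

\subsection*{The Parikh vectors of runs}
We now allow arbitrary initial contents $\w_0$. Let $\gq$ be a global state and let $\Phi$ be a finite system of integer linear inequalities on $\Nat^\Delta$. We denote by $\Par(\gq)$ the set of Parikh vectors of the finite executable sequences that end in $\gq$, and by $\Par(\gq,\Phi)$ the set of those that satisfy $\Phi$.

\begin{thm}\label{thm:semilinear}
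There is a polynomial $P$ such that the following hold for all instances $(S,\gq_0,\w_0,\gq,\Phi)$ of size $n$ with $S$ locally flat.
\begin{enumerate}
\item $\Par(\gq,\Phi)$ is a finite union of linear sets whose bases and periods have norm at most $2^{P(n)}$.
\item Deciding whether a vector given in binary belongs to $\Par(\gq,\Phi)$ is in \coNP, and in polynomial time for bounded circumference.
\item Deciding whether $\Par(\gq,\Phi)$ is non-empty is in \Sig, and in \NP{} for bounded circumference.
\end{enumerate}
\end{thm}

\begin{proof}
We first make the initial contents empty. Put in front of $\gq_0(i)$ a fresh path that sends $\w_0(\ch)$ to each channel $\ch$ with $\snd(\ch)=i$. The system stays locally flat and keeps its topology. An executable sequence ending in $\gq$ uses each new transition exactly once, and these sends can be moved to the front. So the new set $\Par(\gq,\Phi)$ is the old one with additional coordinates equal to $1$.

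(1) By Lemmas~\ref{lem:flat}, \ref{lem:wait} and~\ref{lem:greedy}, a tuple of paths is realizable iff it equals $\pi(\z)$ for some skeleton and some good $\z$. Fix a skeleton whose process schemas end in $\gq$, and fix a residue $\z_0$. The Parikh vector of $\pi(\z_0+K\z')$ is an affine function $\f(\z')$ whose coefficients are non-negative integers bounded by $2^{n^{O(1)}}$. Add the inequalities $\Phi(\f(\z'))$ to each system of Lemma~\ref{lem:residue} and apply Lemma~\ref{lem:ilp}. Since $d$ is polynomial in $n$, we obtain linear sets whose bases and periods have norm $2^{n^{O(1)}}$. Their images under $\f$ are linear sets with the same property. The union of these images, over all such skeletons and all residues, is $\Par(\gq,\Phi)$.

(2) We check $\Phi$, recover the tuple of paths by Lemma~\ref{lem:flat}, and check that it ends in $\gq$. We compute the greedy paths by Lemma~\ref{lem:greedy} and check that they are complete. This takes polynomial time and yields a skeleton with a consistent $\z$. By Lemma~\ref{lem:wait}, it remains to check that $\z$ is good. If it is not, a track cycle and a solution of~\eqref{eq:cyc} form a certificate of polynomial size. If the circumference is at most a constant $L\ge 1$, there are at most $L(nB)^L$ track cycles, with at most $L2^LB^{L-1}$ candidates each. By Lemma~\ref{lem:cyclic}, testing them all decides goodness in polynomial time.

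(3) By (1), a non-empty $\Par(\gq,\Phi)$ contains a vector of norm at most $2^{P(n)}$. We guess it and apply (2).
\end{proof}

\section{Complexity of Reachability Properties for Locally Flat FIFO Systems}

We first derive upper bounds from Theorem~\ref{thm:semilinear}, and then prove matching lower bounds. All systems in this section are locally flat. We say that a problem is \emph{in \CC} if it is in \Sig, and in \NP{} under every fixed bound on the circumference. Problems in \CC{} are closed under conjunction and under existential guesses of polynomial size. For an instance of size $n$, we let $N=2^{n^{O(1)}}$ be the bound given by Theorem~\ref{thm:semilinear}(1) for all the sets $\Par(\gq)$.

\begin{prop}\label{prop:reach}
Control-state reachability and reachability are in \CC.
\end{prop}

\begin{proof}
The global state $\gq$ is reachable iff $\Par(\gq)$ is non-empty. For a target $(\gq,\w)$ we adapt a reduction due to Sutre, reported in~\cite{FP20}. Attach to each state $\gq(i)$ a fresh path, possibly empty, that retrieves $\w(\ch)$ from each channel $\ch$ with $\rcv(\ch)=i$. Let $\gq'(i)$ be its last state. Let $\Phi$ say that, on each perfect channel $\ch$, the number of retrievals equals $|\w_0(\ch)|$ plus the number of sends. In an executable sequence ending in $\gq'$, the new retrievals can be moved to the end. So, by Lemma~\ref{lem:exec}, $(\gq,\w)$ is reachable iff $\Par(\gq',\Phi)$ is non-empty in the extended system.
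\end{proof}

We turn to infinite behaviours.

\begin{problem}[Cyclicity]
\emph{Given:} A system and a configuration $(\gq,\w)$. \emph{Question:} Does some non-empty run lead from $(\gq,\w)$ to itself?
\end{problem}

\begin{problem}[Repeated reachability, repeated control-state reachability]
\emph{Given:} A system, an initial configuration, and a configuration $(\gq,\w)$ (resp.\ a global state $\gq$). \emph{Question:} Does some run from the initial configuration visit $(\gq,\w)$ (resp.\ $\gq$) infinitely often?
\end{problem}

\begin{prop}\label{prop:cyclic}
Cyclicity and repeated reachability are in \CC. If all channels are perfect, cyclicity is in \coNP, and in polynomial time for bounded circumference.
\end{prop}

\begin{proof}
For cyclicity, use the reduction of Proposition~\ref{prop:reach} from $(\gq,\w)$ to itself, and require in $\Phi$ that some original transition is used. Repeated reachability is the conjunction of reachability and cyclicity.

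Now let all channels be perfect. We use balance equations, as in synchronous dataflow~\cite{LM87}. Let $\ell_i$ be the elementary loop on $\gq(i)$, or the empty path if there is none. The label of a run from $(\gq,\w)$ to itself has projections $\ell_i^{e_i}$, where we fix $e_i=0$ if $\ell_i$ is empty. It satisfies
\[ e_{\snd(\ch)}\,\bigl|y_\ch^{\ell_{\snd(\ch)}}\bigr|=e_{\rcv(\ch)}\,\bigl|x_\ch^{\ell_{\rcv(\ch)}}\bigr|\qquad\text{for all }\ch. \]
Join $\snd(\ch)$ and $\rcv(\ch)$ by an edge when both coefficients of this equation are non-zero. Each equation constrains only one connected component, and within a component $C$ one unknown determines the others. So the solutions in $\Nat^k$ that vanish outside $C$ are the multiples of one vector $\vec e^C$, possibly zero, which is computable in polynomial time. Every solution is a sum of such multiples.

We claim that $(\gq,\w)$ is cyclic iff, for some $C$ with $\vec e^C\ne\vec0$, there is a run from $(\gq,\w)$ to itself with exponents exactly $\vec e^C$. One direction is trivial. For the other, let $\sigma$ label a non-empty run from $(\gq,\w)$ to itself. Choose $C$ on which its exponents are $\lambda\vec e^C\neq\vec 0$. Obtain $\tau$ from $\sigma$ by keeping only the first $e^C_i|\ell_i|$ transitions of each process $i$.

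Fix a channel $\ch$, and write $x=x^\tau_\ch$, $y=y^\tau_\ch$ and $w=\w(\ch)$. We have $|x|=|y|$. If these words are empty, $\tau$ does not use $\ch$. Otherwise both ends of $\ch$ lie in $C$, and Lemma~\ref{lem:exec} applied to $\sigma$ gives $x^\lambda w=wy^\lambda$. Hence $x^\omega=wy^\omega$. The words $xw$ and $wy$ are prefixes of $x^\omega$ of equal length, so $xw=wy$. Next, each prefix of $\tau$ is what remains of some prefix $\rho$ of $\sigma$. For this prefix of $\tau$, the two sides of~\eqref{eq:exec} are prefixes of $x^\omega$, of lengths $\min(|x^\rho_\ch|,|x|)$ and $|w|+\min(|y^\rho_\ch|,|y|)$. The first length is at most the second, because $|x^\rho_\ch|\le|w|+|y^\rho_\ch|$. So $\tau$ labels a run from $(\gq,\w)$ to itself, which proves the claim.

Through the reduction of Proposition~\ref{prop:reach}, cyclicity is therefore a disjunction of at most $k$ membership tests. Theorem~\ref{thm:semilinear}(2) gives both bounds.
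\end{proof}

Visiting a state infinitely often is stronger than visiting it arbitrarily often in different runs. The next proof separates the two by a single linear inequality.

\begin{prop}\label{prop:repeated}
Repeated control-state reachability is in \CC.
\end{prop}

\begin{proof}
Let $\ell_i$ be as in the previous proof, and let $\Lambda$ be the set of transitions of $\ell_1,\dots,\ell_k$. For $\f\in\Nat^\Delta$, let $\f_{\mathrm{in}}$ and $\f_{\mathrm{out}}$ be its restrictions to $\Lambda$ and to $\Delta\setminus\Lambda$. We show that $\gq$ can be visited infinitely often iff some $\f\in\Par(\gq)$ satisfies
\begin{equation}\label{eq:ratio}
\|\f_{\mathrm{in}}\|>N\,(1+\|\f_{\mathrm{out}}\|).
\end{equation}
This is a linear inequality of polynomial size, so Theorem~\ref{thm:semilinear}(3) then applies.

Suppose that a run visits $\gq$ infinitely often. After the first visit it uses only transitions of $\Lambda$. Hence the Parikh vector at a sufficiently late visit satisfies~\eqref{eq:ratio}.

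Conversely, let $\f\in\Par(\gq)$ satisfy~\eqref{eq:ratio}. Write $\f=\vec b+\sum\lambda_h\vec p_h$ in one of the linear sets of Theorem~\ref{thm:semilinear}(1), with non-zero periods $\vec p_h$. If every $\vec p_h$ had a non-zero entry outside $\Lambda$, we would have $\sum\lambda_h\le\|\f_{\mathrm{out}}\|$. Together with $\|\f_{\mathrm{in}}\|\le N(1+\sum\lambda_h)$, this contradicts~\eqref{eq:ratio}. So some non-zero period $\vec p$ is supported in $\Lambda$, and $\vec b+j\vec p\in\Par(\gq)$ for all $j\in\Nat$.

On $\Delta_i$, the vector $\vec p$ is the difference of the Parikh vectors of two paths with the same endpoints. It therefore conserves flow at every state, and so it is $e_i$ times the Parikh vector of $\ell_i$, for some $e_i\in\Nat$. Let $\pi$ be the tuple of paths with Parikh vector $\vec b$. By Lemma~\ref{lem:flat}, the tuple with Parikh vector $\vec b+j\vec p$ is $(\pi_i\ell_i^{je_i})_i$. Applying Lemma~\ref{lem:extend} for $j=0,1,\dots$ gives a strictly increasing chain of executable sequences that end in $\gq$. Its limit is executable, so it labels a run that visits $\gq$ infinitely often.
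\end{proof}

\begin{problem}[Non-termination, unboundedness]
\emph{Given:} A system and an initial configuration. \emph{Question:} Does an infinite run start there (resp.\ are infinitely many configurations reachable)?
\end{problem}

\begin{problem}[Channel-unboundedness, letter-channel-unboundedness]
\emph{Given:} A system, an initial configuration and a channel $\ch$ (resp.\ also a letter $a$). \emph{Question:} Is the number of letters (resp.\ of letters $a$) in $\ch$ unbounded over the reachable configurations?
\end{problem}

\begin{prop}\label{prop:unbounded}
Non-termination, unboundedness, channel-unboundedness and letter-channel-unboundedness are in \CC.
\end{prop}

\begin{proof}
Let $\varphi$ be a linear form on $\Nat^\Delta$ with coefficients in $\{-1,0,1\}$. It is unbounded above on $\Par(\gq)$ iff $\varphi(\f)>N$ for some $\f\in\Par(\gq)$. Indeed, $\varphi$ is at most $N$ on every base, so the linear set containing such an $\f$ has a period on which $\varphi$ is positive. By Theorem~\ref{thm:semilinear}(3), deciding whether $\varphi$ is unbounded above on $\Par(\gq)$ is in \CC.

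By K\"onig's lemma and Lemma~\ref{lem:exec}, an infinite run exists iff $\|\f\|$ is unbounded on $\Par(\gq)$ for some $\gq$, which we guess.

If the number of letters $a$ in $\ch$ is unbounded, it is unbounded at some global state $\gq$, which we guess. If $\ch$ is perfect, this number is a constant plus the number of actions $\ch!a$ minus the number of actions $\ch?a$, and we are done. If $\ch$ is lossy, add to $\rcv(\ch)$ a transition without action from $\gq(\rcv(\ch))$ to a fresh state carrying a self-loop $\ch?a$. Let $\gq'$ be $\gq$ with $\rcv(\ch)$ moved to this state. The new transitions can be moved to the end of any finite executable sequence. So $\gq'$ can be reached with $e$ iterations of the self-loop iff the original system can reach $\gq$ with at least $e$ letters $a$ in $\ch$. We test whether the corresponding coordinate is unbounded on $\Par(\gq')$ in the extended system.

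For channel-unboundedness we also guess the letter, and for unboundedness we guess the letter and the channel.
\end{proof}

For the lower bounds, we let a ring of processes run through exponentially many truth assignments. It deadlocks when it meets one that satisfies all clauses. Assignments are encoded by residues modulo primes, an idea of Stockmeyer and Meyer~\cite{SM73}.

\begin{thm}\label{thm:hard}
Reachability, control-state reachability, their two repeated versions, non-termination and the three unboundedness problems are \Sig-hard. Cyclicity is \coNP-hard. This holds for unidirectional rings with four message letters, whichever channels are perfect or lossy.
\end{thm}

\begin{proof}
Let $\psi=C_1\wedge\dots\wedge C_m$, with $m\ge2$, be a 3-CNF formula over variables $X_1,\dots,X_r,Y_1,\dots,Y_r$. Call an assignment $\xi$ of the $X_l$ \emph{winning} if no assignment of the $Y_l$ extends it to a model of $\psi$. Deciding whether a winning assignment exists is \Sig-complete~\cite{Sto76}.

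Let $p_l$ be the $l$-th prime. A number $s\in\Nat$ encodes the assignment $\eta_s$ in which $Y_l$ is true iff $p_l$ divides $s$. Let $D_j$ be the product of the primes $p_l$ such that $Y_l$ occurs in $C_j$. Then $D_j\le p_r^3$ is polynomial in $r$. Let $D$ be the least common multiple of the $D_j$. By the Chinese remainder theorem, $\eta_0,\dots,\eta_{D-1}$ cover all assignments of the $Y_l$ that occur in $\psi$.

The system has processes $1,\dots,m$, a channel from $j$ to $j+1$ modulo $m$ for each $j$, and letters $0,1,a,\#$. Each process has one incoming and one outgoing channel, so we omit channel names. Process $j$ goes through three phases.
\begin{enumerate}
\item It handles $r$ bits. Each time, process $1$ sends a bit of its choice and then retrieves the same bit, while any other process retrieves a bit and then sends it on. Process $j$ reads its bits as an assignment of the $X_l$, and remembers only whether this assignment already satisfies $C_j$. This phase is acyclic and has $O(r)$ states.
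\item It performs rounds $s=0,1,2,\dots$. Round $s$ is ``$?a$, then $!a$'' if $C_j$ is satisfied by its bits or by $\eta_s$, and it is ``$!a$, then $?a$'' otherwise. This behaviour has period $D_j$. For each value of the remembered bit, we implement it by a path of $D_j$ rounds that leads to a base state carrying a loop of $D_j$ rounds.
\item From a base state it may move to its last state $\mathit{stop}_j$. Process $1$ does so by ``$!\#$, then $?\#$'', and the other processes by ``$?\#$, then $!\#$''.
\end{enumerate}
The system is locally flat and has polynomial size. The channels are initially empty. No process ever sends more than one letter beyond the number it has retrieved, so the channels never hold more than $m$ letters in total.

\smallskip
\emph{Claim 1. If some $\xi$ is winning, then all processes can reach their last states with empty channels.}
Run the first phase with $\xi$. In each round $s$, some clause $C_j$ is false under $\xi$ and $\eta_s$, so process $j$ begins by sending. Then processes $j+1,\dots,j-1$ perform their rounds in turn, and finally $j$ retrieves. The channels are empty again. After $D$ rounds every process is in a base state, and $\#$ travels around the ring.

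\smallskip
\emph{Claim 2. If some process sends $D$ letters $a$ in some run, then a winning assignment exists.}
At most $r$ bits are ever sent to each channel. By induction along the ring, every process that completes the first phase has therefore seen the sequence $\xi$ sent by process $1$, even if channels are lossy. For $s<D$, consider the first process $j$ to send an $(s+1)$-th letter $a$. At that moment its predecessor has sent at most $s$ letters $a$, so $j$ has not yet performed the retrieval of round $s$. Hence $C_j$ is false under $\xi$ and $\eta_s$. As this holds for all $s<D$, the assignment $\xi$ is winning.

\smallskip
\emph{Claim 3. If some run is infinite or reaches $\mathit{stop}_1$, then a winning assignment exists.}
In an infinite run some process performs infinitely many rounds, and Claim~2 applies. If $\mathit{stop}_1$ is reached, then $\#$ has travelled around the ring, so every process $j$ has finished. Its number $R_j$ of rounds is a positive multiple of $D_j$. Counting letters $a$ gives $R_{j+1}\le R_j$ for all $j$ modulo $m$. So the $R_j$ are all equal, hence at least $D$, and Claim~2 applies again.

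\smallskip
Claims~1 and~3 prove the hardness of reachability and of control-state reachability. Adding a self-loop without action on $\mathit{stop}_1$ gives non-termination and the two repeated problems. Adding instead a self-loop $!a$ on $\mathit{stop}_1$ gives the three unboundedness problems, since the channels are bounded until this state is reached.

For cyclicity, take a formula in which no $X_l$ occurs, and keep of each process only its loop of $D_j$ rounds. Consider the configuration formed by the base states and empty channels. If $\psi$ is unsatisfiable, then $D$ rounds lead back to it, as in Claim~1. Conversely, on a non-empty run back to it, all processes perform the same number of rounds, as in Claim~3. This number is a positive multiple of $D$, so $\psi$ is unsatisfiable, as in Claim~2.
\end{proof}

We can now state the main result.

\begin{thm}[Most properties are \Sig-complete]\label{thm:main}
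For locally flat FIFO systems in which each channel is perfect or lossy, the following problems are \Sig-complete: reachability, control-state reachability, repeated reachability, repeated control-state reachability, non-termination, unboundedness, channel-unboundedness and letter-channel-unboundedness.

For every fixed $L\ge1$, they are \NP-complete for systems of circumference at most $L$. They are also \NP-complete for every fixed number of processes.

With perfect channels, cyclicity is \coNP-complete, and it is decidable in polynomial time for bounded circumference.
\end{thm}

\begin{proof}
The upper bounds are Propositions~\ref{prop:reach}--\ref{prop:unbounded}; recall that the circumference is at most the number of processes. Hardness for \Sig{} and \coNP{} is Theorem~\ref{thm:hard}.

\NP-hardness already holds for one process. The reduction from 3SAT in~\cite[Section~3]{FP20} builds an acyclic machine whose last state is reachable iff the formula is satisfiable, and in that case it is reachable with empty channels. This is true for perfect and for lossy channels. Adding a self-loop on the last state, as in the proof of Theorem~\ref{thm:hard}, covers the remaining problems. Idle processes can be added freely.
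\end{proof}

\section{Complexity of Reachability with Shared Channels}\label{sec:shared}

The proofs above use the fact that the word sent to a channel, and the word retrieved from it, are each determined by the path of one process. Without this, flatness of the processes does not lead to low complexity.

\begin{prop}
Consider FIFO systems with perfect channels in which each process is a single elementary loop.
\begin{enumerate}
\item If each channel has one receiver but may have several senders, reachability is Ackermann-hard.
\item If a channel may have several senders and several receivers, reachability is undecidable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It is Ackermann-hard to decide whether a Petri net, written in unary, can reach the zero marking from a marking $m_0$~\cite{CO21,Ler21}. For each place $p$ we use two channels $\ch_p,\mathtt d_p$ and two processes, whose loops are $\ch_p?a;\,\mathtt d_p!a$ and $\mathtt d_p?a;\,\mathtt d_p?b$. For each transition $t$ of the net we use one more process. Its loop first sends one $b$ to $\mathtt d_p$ for each token that $t$ consumes from $p$. It then takes a transition without action, called a \emph{firing} of $t$. Finally it sends one $a$ to $\ch_p$ for each token that $t$ produces in $p$. Initially $\ch_p$ holds $a^{m_0(p)}$ and $\mathtt d_p$ is empty. In the target, all processes are in their initial states and all channels are empty.

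A run of the net is simulated as follows. For each token consumed from $p$, one $a$ is moved from $\ch_p$ to $\mathtt d_p$, then $b$ is sent to $\mathtt d_p$, and then both letters are retrieved.

Conversely, in a run to the target, the whole word sent to $\mathtt d_p$ belongs to $(ab)^*$. So at any time the number of letters $b$ sent to $\mathtt d_p$ is at most $m_0(p)$ plus the number of letters $a$ sent to $\ch_p$, with equality at the end. At each firing, the number of tokens consumed from $p$ by this and earlier firings is thus at most $m_0(p)$ plus the number produced by earlier firings. Hence the firings form a run of the net, and it ends in the zero marking.

(2) Let $A$ be an arbitrary FIFO machine. We add a channel $\mathtt s$ whose letters are the states of $A$. For each transition $q\xrightarrow{\mathit{op}}q'$ of $A$, we use a process with the loop $\mathtt s?q;\,\mathit{op};\,\mathtt s!q'$. We represent a configuration $(q,\w)$ of $A$ by putting all processes in their initial states, $q$ in $\mathtt s$, and $\w$ in the other channels. At most one process is in the middle of its loop at any time, so this representation preserves reachability in both directions. Reachability in $A$ is undecidable~\cite{BZ83}.
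\end{proof}

\section{Conclusion and Perspectives}

The problems shown \NP-complete for one flat FIFO machine in~\cite{FP20} remain \NP-complete for any fixed number of flat machines communicating peer-to-peer, and they are \Sig-complete in general. The additional level of the polynomial hierarchy comes from circular waits along long cycles of the topology. In particular, unless $\NP=\coNP$, there is no polynomial-time reduction from reachability in locally flat systems to reachability in one flat machine.

A general peer-to-peer system can thus be under-approximated by flattening each process separately. This keeps all interleavings of the selected local paths and avoids building the product. It would be interesting to compare this strategy on case studies with the enumeration of flat sub-machines of the product proposed in~\cite{FP20}.

Several questions remain open. With lossy channels, we only know that cyclicity is \coNP-hard and in \Sig. With perfect channels and bounded circumference, our cyclicity algorithm is polynomial, whereas that of~\cite{FP20} for one machine is linear. Finally, the bound $B$ relies on words being written explicitly, and we do not know whether the upper bounds survive when transitions carry compressed words.

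\end{document}
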